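# Phase diagram of a mean-field hard-sphere system in a quenched random potential: exact results

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous results for the density–disorder phase diagram of hard spheres in a quenched Gaussian potential. We work in a mean-field geometry, in the continuum and thermodynamic limits, and assume no approximate functional, closure or replica ansatz. The disorder enters through one parameter $\alpha\in(0,1)$, inversely proportional to its strength. The equation of state of the liquid and its limit of stability are found in closed form. For $\alpha\le2/3$ we prove that a thermodynamic glass transition lies exactly on the stability line and is continuous. For $\alpha>\sqrt{2/3}$ we prove that the transition lies strictly below this line and that glassy order appears with a jump. We also show that the discretized Ramakrishnan-Yussouff functional used in earlier numerical work has, almost surely, no line of continuous transitions in a finite sample.

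## I. INTRODUCTION

Random pinning changes the way a dense fluid solidifies. It does so for vortices in superconductors, fluids in porous hosts and colloids in disordered light fields. A basic question is whether the glass transition survives strong pinning and, if it does, whether it keeps its discontinuous character.

For hard spheres, Thalmann, Dasgupta and Feinberg [1] studied this question with replicated hypernetted chain equations. Dasgupta and Valls [2] studied it by minimizing a discretized Ramakrishnan-Yussouff (RY) functional [3] on meshes of up to $25^3$ sites. Both found three lines: the instability of the liquid ($A$), the thermodynamic glass transition ($B$), and the first appearance of glassy states ($C$). The lines are distinct at weak disorder and appear to merge into a continuous transition at strong disorder. Both calculations are approximate, and Ref. [2] could not exclude that the merged line is only a crossover.

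Later work offers support for either outcome. Mode-coupling theory yields continuous as well as discontinuous arrest in random environments [4], and a field makes the transition of the spherical $p$-spin model continuous [5]. When particles are pinned at random, on the other hand, the glass line terminates [6]. The exact theories of infinite-dimensional and randomly shifted spheres [7,8] concern the clean system.

The closest rigorous results concern random graphs and spin glasses. For the clean hard-core gas on random regular graphs, the cavity method predicts that the order of the transition depends on the degree [9]. The threshold has recently been characterized variationally and evaluated asymptotically at large degree [10]. The Mézard-Parisi formula, now proved for diluted spin glasses [11], is also variational. The de Almeida-Thouless line is known to be exact for the fully connected Sherrington-Kirkpatrick model [12,13]. For hard cores with exponentially distributed site energies, the ground state was solved in the region where all boundary conditions are forgotten [14]. We know of no hard-core system in a random potential for which the glass line has been found exactly and its change of order proved.

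Here we obtain such results. We keep the hard-core constraint and the random potential of Ref. [2], but make the mean-field simplification in the geometry instead of in the free energy. At strong disorder, we prove that lines $A$, $B$ and $C$ coincide on an explicit curve, across which the pressure is nonanalytic and the order parameter is continuous. At weaker disorder, we prove that lines $B$ and $C$ lie strictly below line $A$ and that the order parameter jumps.

Section II defines the model and the order parameter. The phase diagram is stated and proved in Sec. III. Section IV summarizes the results and their limitations.

## II. METHODS

### A. The model

Take a periodic mesh of $\mathcal M$ sites, with $\Delta$ sites inside the volume excluded by one sphere. Site $i$ has occupation $S_i\in\{0,1\}$ and weight $w_i=ze^{-sr_i}$. Here $z$ is the fugacity, $s$ is the disorder strength, and the $r_i$ are independent standard Gaussians.

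Adapting the idea of Ref. [8], we add an independent uniform shift to the separation of each pair of sites. Each pair then excludes one another ($i\sim j$) independently with probability $1/N$, where $N=\mathcal M/\Delta$ is the volume in units of the excluded volume. The dimensionless pressure is

$$P_N=\frac1N E\ln Z,\qquad Z=\sum_S\prod_i w_i^{S_i}\prod_{i\sim j}(1-S_iS_j).\tag{1}$$

We take the continuum limit $\Delta\to\infty$ at fixed

$$\alpha=\sqrt{2\ln\Delta}/s\in(0,1),\tag{2}$$

choosing $z$ so that $\Delta\,{\rm Prob}(w>1)=\zeta/\alpha$. The density of $\ln w$ per unit volume is then $\zeta_\Delta\exp[-\alpha_\Delta\ln w-(\ln w)^2/2s^2]$, with $\zeta_\Delta\to\zeta$ and $\alpha_\Delta\to\alpha$. As in the random energy model [15], the weights become a Poisson process of "traps" with intensity $N\mu$, where

$$\mu(dw)=\zeta w^{-1-\alpha}dw.\tag{3}$$

Removing a site changes $\ln Z$ by at most $\ln(1+w)$, which is $\mu$-integrable. The pressure therefore converges uniformly in $N$, and we use Eq. (3) from now on.

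As $N\to\infty$, the neighborhood of a trap becomes a tree in which the children of each vertex form a Poisson process of intensity $\mu$. Traps in Euclidean space of high dimension have the same local structure [16].

We use two standard identities for a Poisson process of intensity $\mu$ [17]. The first is $E\prod_j f(w_j)=\exp\int(f-1)\,d\mu$. The second is Mecke's formula: the mean of a sum over points equals the $\mu$-integral of the mean summand, evaluated with that point added to the process.

### B. The liquid state

Let $Y$ be the probability that all children of a vertex are empty when that vertex is removed. On the tree,

$$Y=\prod_j(1-p_j),\qquad p_j=\frac{w_jY_j}{1+w_jY_j}.\tag{4}$$

The liquid is the solution in which $Y$ has the same law in every generation. Let $\mathcal T$ denote the subtree below a vertex, including its fields $Y$. Substituting $wY=p/(1-p)$ gives, for any $f\ge0$,

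$$\int\mu(dw)\,Ef(p,\mathcal T)=\int\omega(dp)\,\tilde Ef(p,\mathcal T),\qquad \omega(dp)=a\,p^{-1-\alpha}(1-p)^{\alpha-1}dp,\tag{5}$$

where $a=\zeta EY^\alpha$ and $\tilde E[\,\cdot\,]=E[Y^\alpha\,\cdot\,]/EY^\alpha$. Physically, $\tilde E$ averages over the disorder seen by a typical particle.

The number of particles per excluded volume is $n=\int p\,d\omega=a\,\mathrm B(1-\alpha,\alpha)$. An integration by parts gives

$$-\ln EY^\alpha=\int[1-(1-p)^\alpha]\,d\omega=gn,\qquad g=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)\Gamma(1+\alpha)}.\tag{6}$$

Hence the stationary law exists, is unique, and is fixed by

$$\zeta=\frac{\sin\pi\alpha}{\pi}\,n\,e^{gn}.\tag{7}$$

We use Eq. (7) to parametrize the fugacity by $n$ everywhere. The Bethe pressure of this state is

$$P_{\rm liq}=-\int\ln(1-p)\,d\omega-\frac12\iint\ln(1-pp')\,d\omega\,d\omega'=\frac1\alpha\Big(n+\frac g2n^2\Big).\tag{8}$$

To evaluate the double integral, put $R'=p'/(1-p')$ and write $-\ln(1-pp')=\ln(1+R')-\ln[1+(1-p)R']$. Integration over $p'$ gives $(n/\alpha)[1-(1-p)^\alpha]$, and Eq. (6) does the rest.

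The weight $Y^\alpha$ is a product over children. Under $\tilde E$, the $p_j$ therefore form a Poisson process of intensity

$$\nu(dp)=a\,p^{-1-\alpha}(1-p)^{2\alpha-1}dp.\tag{9}$$

By Eq. (5), their subtrees are independent of them and again have the law $\tilde E$. Thus *the $p$'s below different vertices are independent*. This is what makes the model solvable.

The moments $a_j=\int p^jd\nu$ obey $a_1=gn$ and $a_{j+1}=a_j(j-\alpha)/(j+\alpha)$. In particular,

$$\kappa\equiv a_2=\frac n{n_A},\qquad \boxed{\,n_A=\frac{1+\alpha}{1-\alpha}\,\frac{\Gamma(\alpha)\Gamma(1+\alpha)}{\Gamma(2\alpha)}\,}.\tag{10}$$

Correlations along a path are proportional to the product of its $p$'s. The spin-glass susceptibility on the tree is therefore proportional to $\sum_k\kappa^k$, and it diverges at $n_A$.

### C. The order parameter

In the liquid state, the children of an occupied vertex are empty. Those of an empty vertex are occupied independently with probabilities $p_j$.

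We measure glassy order by the point-to-set correlation [18]. Let $\Pi_0$ and $\Pi_1$ be the joint laws, under $\tilde E$, of the $p$'s down to depth $k$ and the occupations at depth $k$, given an empty or an occupied root. Write $E_0,E_1$ for the corresponding averages, and define

$$L_k=1+\epsilon_k=\frac{d\Pi_1}{d\Pi_0},\qquad D_k=E_0[L_k\ln L_k],\qquad D=\lim_{k\to\infty}D_k.\tag{11}$$

Thus $D>0$ means that a typical configuration arbitrarily far away still influences the root.

We have $D_1=-\int\ln(1-p)\,d\nu<\infty$ and $E_0\epsilon_k=0$ for $k\ge1$. By the data-processing inequality, $D_k$ is nonincreasing in $k$. It is also nondecreasing in $n$, since lowering $n$ amounts to deleting branches at random.

For $k\ge1$, independence of the branches gives

$$1/L_{k+1}=\prod_jy_j,\qquad y_j=1+p_j\epsilon_k^{(j)}.\tag{12}$$

Under $E_1$, the $\epsilon_k^{(j)}$ are independent of one another and of the $p_j$, and have their $E_0$ law. Define

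$$U(\epsilon)=(1+\epsilon)\ln(1+\epsilon)-\epsilon,\qquad W(\epsilon)=\epsilon-\ln(1+\epsilon).$$

Since $E_0U=E_1\ln L$ and $E_0W=-E_1[L^{-1}\ln L]$, Mecke's formula gives

$$D_{k+1}=E_0U(\epsilon_{k+1})=\int E_0W(p\epsilon_k)\,d\nu,\qquad E_0W(\epsilon_{k+1})=\int E_0U(p\epsilon_k)\,d\nu.\tag{13}$$

Both are finite, because $W(p\epsilon)\le|\epsilon\ln(1-p)|$ and $U(p\epsilon)\le pU(\epsilon)$.

The first of these bounds has two further consequences. If $\epsilon_k\to0$ in probability, then it also does so in mean, and $D=0$. Also, each $D_k$ is continuous in $n$. Indeed, by induction on Eq. (12), the law of $L_k$ is weakly continuous in $n$, and its fixed mean ensures uniform integrability.

## III. RESULTS

### A. General considerations: Phase diagram

We label the lines as in Ref. [2]. Line $A$ is Eq. (10), and the other two are

$$n_B=\inf\{n:\liminf_NP_N<P_{\rm liq}\},\qquad n_C=\inf\{n:D>0\}.$$

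We show below that $\limsup P_N\le P_{\rm liq}$ always. Since $P_{\rm liq}$ is analytic, the pressure is singular at $n_B$. Below $n_B$, convexity in $\ln z$ shows that $n=\alpha\zeta\,dP_{\rm liq}/d\zeta$ is the actual density.

**Theorem.** Let $0<\alpha<1$.

**(a)** We have $0<n_C\le n_B\le n_A$, and $P_N\to P_{\rm liq}$ whenever $D=0$. For every $n>n_A$,

$$\limsup_NP_N<P_{\rm liq},\qquad D\ge\frac{n-n_A}{2(n+n_A)}.$$

**(b)** If $\alpha\le2/3$, then $n_C=n_B=n_A$. The order parameter vanishes at $n_A$ and is continuous there.

**(c)** If $\alpha>2/3$, then $n_C\ge\frac{2-\alpha}{2\alpha}\,n_A$.

**(d)** If $\alpha>\sqrt{2/3}$, then $n_B<n_A$, and $D$ jumps from zero to a positive value at $n_C$.

In terms of $s$, the onset of glassy order is continuous for $s^2\ge\frac92\ln\Delta$ and discontinuous for $2\ln\Delta<s^2<3\ln\Delta$. The density $n_A$ diverges as $2/(1-\alpha)$ when $\alpha\to1$, equals $3\pi/2$ at $\alpha=1/2$, and tends to $2$ at infinite disorder.

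Subsections B–D analyze the tree. Subsections E and F bound the pressure from below and above. Subsection G returns to the RY functional.

### B. Instability of the liquid

We first take $\kappa>1$ and adapt the Kesten-Stigum argument [19]. Define an estimator of the root occupation $S$ by $\Theta_0=S$ and $\Theta_{k+1}=1-\kappa^{-1}\sum_jp_j\Theta_k^{(j)}$. By induction, $E_0\Theta_k=0$ and $E_1\Theta_k=1$.

Let $v_k$ be the larger of the two conditional variances. The variance formula for Poisson sums gives $v_{k+1}\le(v_k+1)/\kappa$, so $v_k\le1/(\kappa-1)$. The Schwarz inequality and $U(\epsilon)\ge\epsilon^2/[2(1+L)]$ now yield

$$1=(E_0[\Theta_k\epsilon_k])^2\le E_0[\Theta_k^2(1+L_k)]\;E_0\frac{\epsilon_k^2}{1+L_k}\le\frac{\kappa+1}{\kappa-1}\,2D_k.\tag{14}$$

This is the bound on $D$ in (a).

Next we show that *for $\kappa\le1$ the fields $Y$ are determined by the weights*, a property known as endogeny [20]. Draw two sets of fields independently given the weights, with root values $Y$ and $Y'$. The quantity

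$$\Xi=E[(Y^\alpha-Y'^\alpha)\ln(Y/Y')]=2E[Y^\alpha\ln(Y/Y')]$$

is finite, since $Y\le1$ and $E|\ln Y|=n/\alpha$. Insert Eq. (4), apply Mecke's formula and symmetrize. This gives

$$\begin{aligned}\Xi&=aE\int\frac{dw}{w^{1+\alpha}}\big[(1+wY)^{-\alpha}-(1+wY')^{-\alpha}\big]\ln\frac{1+wY'}{1+wY}\\&=\alpha E\iint e^{\alpha\xi}K(\xi'-\xi)\,d\xi\,d\xi',\qquad K(\tau)=\int\frac{p^2e^\tau\,\nu(dp)}{1-p+pe^\tau}.\end{aligned}\tag{15}$$

In the second line each factor has been written as the integral of its derivative, with $\xi$ and $\xi'$ running between $\ln Y$ and $\ln Y'$.

The definition of $\Xi$ is the same double integral with $K$ replaced by $1$, and $K(0)=\kappa$. We claim that

$$K(\tau)-K(0)<e^{\alpha\tau}[K(0)-K(-\tau)]\qquad(\tau>0).\tag{16}$$

Given this, pairing $(\xi,\xi')$ with $(\xi',\xi)$ shows that $\Xi<\kappa\Xi$ unless $Y=Y'$ almost surely. For $\kappa\le1$ this forces $Y=Y'$.

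To prove Eq. (16), note that both differences are Euler integrals with weight $p^{1-\alpha}(1-p)^{2\alpha}$. Their ratio is

$$\frac{K(0)-K(-\tau)}{K(\tau)-K(0)}=\frac{{}_2F_1(1,1+2\alpha;3+\alpha;1-e^\tau)}{{}_2F_1(1,2-\alpha;3+\alpha;1-e^\tau)}.$$

Exchange the first two arguments in Euler's representation. Up to a factor independent of $b$, the function ${}_2F_1(1,b;3+\alpha;1-e^\tau)$ then equals $\int_0^\tau(e^\tau-e^\xi)^{1+\alpha}e^{(1-b)\xi}d\xi$.

The ratio is therefore the mean of $e^{(1-3\alpha)\xi}$ under a density on $[0,\tau]$ proportional to $(e^\tau-e^\xi)^{1+\alpha}e^{-(1-\alpha)\xi}$. This density is decreasing, so the mean of $\xi$ is at most $\tau/2$. Since $1-3\alpha>-2\alpha$, Jensen's inequality shows that the ratio exceeds $e^{-\alpha\tau}$.

### C. Absence of glassy order

Formentin and Külske [21] bounded boundary influence using the sum of the two relative entropies in Eq. (13). We use unequal weights, tuned so that the bound becomes sharp.

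For $u,v\ge0$ and $k\ge2$, put $\Phi_k=E_0[uU(\epsilon_k)+vW(\epsilon_k)]\ge0$. Equation (13) gives $\Phi_k-\Phi_{k+1}=E_0\psi(L_k)$, where $\psi(1)=\psi'(1)=0$ and

$$L\psi''(L)=u+\frac vL-\kappa L\big[u\langle y^{-2}\rangle+vf\big],\qquad f=\langle y^{-1}\rangle.\tag{17}$$

Here $y=1-p+pL$, and the angular brackets average over the beta density $\varrho(p)\propto p^{1-\alpha}(1-p)^{2\alpha-1}$.

It suffices to show that $\psi''>0$ for $L\ne1$. The convergence of $\sum_kE_0\psi(L_k)$ then forces $L_k\to1$ in probability, so that $D=0$.

The derivative of $p^{2-\alpha}(1-p)^{2\alpha}/y$ integrates to zero on $[0,1]$. Written out, this says

$$L\langle y^{-2}\rangle=1+\alpha-[2\alpha-1+(1-\alpha)L]f.\tag{18}$$

Also, $1/y$ is convex in $p$, and $\langle p\rangle=(2-\alpha)/(2+\alpha)$. Jensen's inequality and the chord bound give

$$\frac{2+\alpha}{2\alpha+(2-\alpha)L}\le f\le\frac{2\alpha L+2-\alpha}{(2+\alpha)L},\tag{19}$$

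with strict inequalities for $L\ne1$.

For $\alpha\le2/3$, choose $u=2+3\alpha$ and $v=2-3\alpha$. The worst case of Eq. (17) for $\kappa\le1$ is $\kappa=1$. There Eq. (18) gives

$$L\psi''=bf-\alpha u+v/L,\qquad b=(2\alpha-1)u+\alpha(4-3\alpha)L.$$

Use the lower bound on $f$ when $b>0$ and the upper bound otherwise. In both cases the result is a perfect square:

$$L^2\psi''\ge\begin{cases}\dfrac{2\alpha(2-3\alpha)}{2\alpha+(2-\alpha)L}\,(L-1)^2,&b>0,\\[3mm]\dfrac{2\alpha^2(4-3\alpha)}{2+\alpha}\,(L-1)^2,&b\le0.\end{cases}\tag{20}$$

The first inequality is strict for $L\ne1$, which covers $\alpha=2/3$. Hence $D=0$ for all $n\le n_A$.

As $n\downarrow n_A$ we have $\limsup D(n)\le D_k(n_A)$ for every $k$. Letting $k\to\infty$ proves the continuity stated in (b).

For $\alpha>2/3$, choose $u=1$ and $v=0$. Equations (18) and (19) give

$$L\langle y^{-2}\rangle\le1+\alpha-(2+\alpha)\frac{2\alpha-1+(1-\alpha)L}{2\alpha+(2-\alpha)L}<\frac{2\alpha}{2-\alpha},$$

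because the fraction decreases with $L$ in this range of $\alpha$. Thus $\psi''>0$ for $\kappa\le(2-\alpha)/2\alpha$, which proves (c).

### D. Discontinuity below the instability line

We now show that *for $\alpha>1/2$ and $\kappa\le\kappa_1<1$, either $D=0$ or $D$ exceeds a positive constant depending only on $\alpha$ and $\kappa_1$.* This is an analogue, for infinitely many neighbors, of the robust reconstruction theorem [22].

Define the positive operator

$$(\mathcal A\gamma)(L)=\kappa L\langle y^{-2}\gamma(1/y)\rangle.$$

The function $\mathcal A1=\kappa\int\varrho\,d(pL/y)$ is bounded and continuous, and equals $\kappa$ at $L=1$. It tends to zero as $L\to0$ or $\infty$, because the probability measure $d(pL/y)$ then concentrates at an endpoint, where $\varrho$ vanishes. For $\gamma_0=|L-1|^3/L^2$, the bound $y\ge pL$ gives $\mathcal A\gamma_0\le\kappa\gamma_0$.

Fix $\theta\in(\kappa_1,1)$. For large $c_1$, these facts imply $\mathcal A(1+c_1\gamma_0)\le\theta(1+c_1\gamma_0)$. Choose $c_2>1$ so large that $\mathcal A1\le\theta$ wherever $1+c_1\gamma_0\ge c_2$. Then

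$$\gamma=\min(1+c_1\gamma_0,\,c_2)$$

satisfies $\mathcal A\gamma\le\theta\gamma$ and is Lipschitz in $\ln L$.

Define $\phi$ by $\phi''=\gamma/L$ and $\phi(1)=\phi'(1)=0$. Then $\Phi_k=E_0\phi(L_k)$ lies between $D_k$ and $c_2D_k$. With $\hat\phi(X)=X\phi(1/X)$, we have $\Phi_{k+1}=E_1\hat\phi(\prod_jy_j)$ and $\hat\phi''(X)=\gamma(1/X)/X^2$.

Give each child an independent uniform time in $[0,1]$, and let $X_\tau$ be the product of the $y_j$ with times below $\tau$. Since $E_0y=1$, Taylor's formula gives

$$\frac d{d\tau}E_1\hat\phi(X_\tau)=E_1\int d\nu\,E_0\int_1^y\frac{y-\xi}{\xi^2}\,\gamma\Big(\frac1{X_\tau\xi}\Big)d\xi.\tag{21}$$

If $X_\tau$ is replaced by $1$, the right side becomes the average of $\int\hat\phi(y)\,d\nu$. As a function of $L_k$, this has second derivative $\mathcal A\gamma/L\le\theta\phi''$, so its average is at most $\theta\Phi_k$.

By Eq. (13), the replacement costs at most $CD_{k+1}E_1|\ln X_\tau|$. Now $E_1X_\tau=1$ and $-E_1\ln X_\tau=\tau D_{k+1}$. Pinsker's inequality therefore gives $E_1|\ln X_\tau|\le D_{k+1}+\sqrt{2D_{k+1}}$.

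Integrating Eq. (21) over $\tau$ and taking the upper limit in $k$, we obtain

$$(1-\theta)D\le C\,(D+\sqrt{2D})\,D,$$

which proves the assertion.

### E. Pressure of the liquid

Here we prove that $D=0$ implies $\liminf P_N\ge P_{\rm liq}$. The method is a second-moment estimate conditioned on local neighborhoods, after Ref. [23]. We give the argument because the present model has hard constraints and infinite degrees.

*The Bethe expression.* If $D=0$, then $\kappa\le1$ by Eq. (14). By Sec. III B, the occupation probabilities $x_i$ are then measurable functions of the weighted tree. On an edge, the two cavity probabilities have intensity $\omega\otimes\omega$, and

$$x=\frac{p(1-p')}{1-pp'},\qquad x'=\frac{p'(1-p)}{1-pp'}.\tag{22}$$

Let $H$ be the binary entropy, and let $I(x,x')$ be the mutual information of two mutually exclusive occupations with means $x,x'$. Call a trap active if $\delta\le w<1/\delta$, and put

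$$\Psi_\delta=\int_\delta^{1/\delta}\mu(dw)\,E\Big[x\ln w+H(x)-\frac12\sum_{j\ \rm active}I(x,x_j)\Big],$$

where $j$ runs over neighbors. Direct substitution gives

$$x\ln w+H(x)=-\ln(1-x)-x\sum_j\ln(1-p_j),$$

$$x\ln(1-p')+x'\ln(1-p)+I(x,x')=\ln(1-pp').$$

Symmetrizing over the two ends of each edge and using monotone convergence, we find $\Psi_\delta\to P_{\rm liq}$ as $\delta\to0$. It remains to show that $\liminf P_N\ge\Psi_\delta$ at fixed $\delta$.

*Reduction to finitely many classes.* Discard the traps with weight outside a much wider interval, and then those with more than $d_{\max}$ remaining neighbors. Round the weights down to a finite grid containing $\delta$ and $1/\delta$. Label each trap by its rounded weight, and refine the labels $\ell$ times by appending the multiset of the neighbors' labels. Call the result the *class* of the trap, and one further refinement its *type*.

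By measurability, $x_i$ is approximated in probability by a function $\hat x_i\in(0,1)$ of the class as this resolution is improved. Divide $\hat x_i$ by a number slightly larger than $\max\{1,\max_{j\sim i}(\hat x_i+\hat x_j)\}$, and increase $\ell$ by one. This gives an approximation $\tilde x_i$ that depends only on the class and has $\tilde x_i+\tilde x_j<1$ on every edge.

Condition on the discarded part and on all types. The remaining graph is then uniform among graphs in which every trap has a prescribed number of neighbors in each class. Its active part is thus a configuration model conditioned to be simple. In that model, the half-edges from class $c$ to class $c'$ form a *bundle*, which is matched at random to the opposite bundle, or to itself if $c=c'$.

The type frequencies converge and the degrees are bounded, so the probability of simplicity stays bounded below [24]. The concentration estimate used at the end therefore lets us drop this conditioning. Call the resulting law of the active graph $\mathbb P$.

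*Planting.* Let $\Omega$ be the set of patterns whose occupied fraction in each type is within $N^{-1/3}$ of $\tilde x$. Let $\mathcal N(G)$ count the patterns in $\Omega$ allowed by the graph $G$.

Two opposite bundles of size $M$, with $l$ and $l'$ occupied half-edges, are matched without conflict with probability

$$\binom{M-l'}{l}\Big/\binom Ml=e^{-MI(\tilde x,\tilde x')+o(N)}.\tag{23}$$

For a self-matched bundle the probability is $\prod_{j=0}^{l-1}(M-l-j)/(M-1-2j)$, with the same exponent per edge.

Define the planted law $\mathbb Q$ by drawing independent $S_i$ with means $\tilde x_i$, conditioned on $\Omega$, and then a uniform compatible matching. For allowed $S\in\Omega$,

$$\mathbb Q(G,S)=\mathbb P(G)\,e^{-N\Sigma+o(N)},\qquad N\Sigma=\sum_iH(\tilde x_i)-\sum_{\rm edges}I(\tilde x_i,\tilde x_j).\tag{24}$$

Under $\mathbb Q$, a neighborhood of fixed radius converges to the Markov field on the tree with marginals $\tilde x_i$. By the exact ratios of the matching probabilities, adding an allowed particle at $i$ multiplies $\mathbb Q(G,S)$ by

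$$\frac{\tilde x_i}{1-\tilde x_i}\prod_{j\sim i}\frac{1-\tilde x_i}{1-\tilde x_i-\tilde x_j}+o(1).$$

These are the activities of that same Markov field. With high probability, a bounded number of such changes does not leave $\Omega$. Hence the law of $S_i$, given $G$ and all occupations at distance $k$ or more, converges to the corresponding conditional law on the tree.

Let $\Lambda_k(i)$ be the mean absolute deviation of this conditional probability from $\tilde x_i$. With the exact marginals $x_i$, it tends to zero in probability as $k\to\infty$. This follows from $D=0$, Pinsker's inequality and the equivalence of the laws $E$ and $\tilde E$; ignoring inactive traps only removes information. At fixed $k$ it is continuous in the marginals. We can therefore make its average over half-edges arbitrarily small by choosing first $k$ and then the resolution.

*Second moment.* Draw $S'$ from $\mathbb Q(\,\cdot\,|G)$, independently of $S$. Let $q_\beta$ be the fraction of bundle $\beta$ occupied in both patterns. With bars denoting averages over half-edges of $\beta$, attached to traps $i$ and $j$,

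$$E(q_\beta-\tilde x^2)^2=\overline{E\big(E[(S_i-\tilde x)(S_j-\tilde x)\,|\,G]\big)^2}+o(1)\le\overline{E\Lambda_k(i)}+o(1).$$

The inequality holds because $j$ is farther than $k$ from $i$ with high probability.

Let $I_\beta$ be the empirical mutual information of $S$ and $S'$ on $\beta$. It is bounded, and it vanishes with $q_\beta-\tilde x^2$ uniformly in $\tilde x$. So for any $\eta>0$ we can arrange that

$$\sum_\beta|\beta|\,I_\beta\le\eta N\tag{25}$$

with probability at least $0.99$.

Now fix two patterns obeying Eq. (25). A random matching realizes given edge statistics with probability $\exp[-\sum_{\rm edges}I(S_iS_i';S_jS_j')+o(N)]$, and there are polynomially many possible statistics. If both patterns are allowed, subadditivity of entropy gives

$$I(S_iS_i';S_jS_j')\ge2I(\tilde x_i,\tilde x_j)-I_\beta-I_{\beta'}-o(1).$$

Divide by the probability that $S$ is allowed and sum over $S'$. The $\mathbb Q$-mean number of allowed $S'\in\Omega$ obeying Eq. (25) is thus at most $e^{N(\Sigma+\eta)+o(N)}$.

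With probability at least $0.98$, these patterns carry half of $\mathbb Q(\,\cdot\,|G)$, which is uniform up to factors $e^{o(N)}$. Markov's inequality then gives $\mathcal N\le e^{N(\Sigma+2\eta)}$ with $\mathbb Q$-probability above $0.9$. By Eq. (24), the event $\mathcal N<e^{N(\Sigma-\eta)}$ has vanishing $\mathbb Q$-probability. Applying Eq. (24) to the graphs between these two bounds gives, for large $N$,

$$\mathbb P\big(\mathcal N\ge e^{N(\Sigma-\eta)}\big)\ge e^{-3\eta N}.\tag{26}$$

Finally, let $Z_\delta\le Z$ be the partition function of the active traps with rounded weights $\tilde w_i$. Then $\ln Z_\delta\ge\ln\mathcal N+\sum_i\tilde x_i\ln\tilde w_i-o(N)$.

There are at most $C_\delta N$ active edges, and switching two of them changes $\ln Z_\delta$ by at most $C_\delta$, whatever the resolution. Azuma's inequality [24] bounds the probability of a deviation $tN$ from the mean by $2e^{-c_\delta t^2N}$. Comparison with Eq. (26) gives

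$$E\ln Z_\delta\ge N\Sigma+\sum_i\tilde x_i\ln\tilde w_i-C'_\delta\sqrt\eta\,N-o(N).$$

Refining the resolution and letting $\eta\to0$ proves $\liminf P_N\ge\Psi_\delta$.

### F. The liquid to glass transition

To show that the liquid formula fails, we perturb the interpolation bound of Ref. [25], in the spirit of Ref. [12].

*The upper bound.* Let $Q$ be a law of $\epsilon\in[-\frac12,\frac12]$ with mean zero. Attach to each point $p$ of a Poisson process of intensity $\omega$ the field $\chi=1-(1-p)/y$. Here $y=1+p\epsilon$, and $\epsilon$ is drawn from the probability law $y\,Q(d\epsilon)$. Let $E'$ average over the $\epsilon$'s, so that $E'\chi=p$. For $0<m\le1$ we claim that $\limsup P_N\le\mathcal P(m)$, where

$$\mathcal P(m)=\frac1m\int\mu(dw)\,E\ln E'X^m-\frac1{2m}\iint\ln E'(1-\chi\chi')^m\,d\omega\,d\omega'\tag{27}$$

and $X=1+w\prod_j(1-\chi_j)$.

For $m<1$, introduce states $\sigma$ with Poisson-Dirichlet weights of parameter $m$, and draw the $\epsilon$'s independently in each state. The mean logarithm of a weighted sum of independent copies of a variable $X$ is then $m^{-1}\ln E'X^m$. For $0\le\tau\le1$, include three Poisson families of Boltzmann factors:

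- $1-S_iS_j$, at rate $\tau/N$ per pair;
- $1-S_i\chi^\sigma$, with intensity $(1-\tau)\omega$ per trap;
- $1-\chi^\sigma\chi'^\sigma$, with intensity $\frac12\tau N\,\omega\otimes\omega$.

Expanding the logarithms, the $\tau$-derivative of the pressure is the average over replicas of

$$-\sum_{k\ge1}\frac1{2k}\Big(\frac1N\sum_iS_i^1\cdots S_i^k-\int E'[\chi^{\sigma_1}\cdots\chi^{\sigma_k}]\,d\omega\Big)^2,$$

plus diagonal terms bounded by $N^{-2}E\sum_i\ln(1+w_i)=O(1/N)$. Comparing $\tau=0$ with $\tau=1$ proves the claim, and $m=1$ follows by continuity.

By Eqs. (5) and (8), $\mathcal P(1)=P_{\rm liq}$. Together with Sec. III E, this shows that $P_N\to P_{\rm liq}$ whenever $D=0$. Hence $n_C\le n_B$.

Write ${\rm Ent}\,X=E'[\hat X\ln\hat X]$, where $\hat X=X/E'X$. Then

$$\mathcal B\equiv\mathcal P'(1^-)=\int\mu(dw)\,E\,{\rm Ent}\,X-\tfrac12\mathcal E(Q,Q),\qquad\mathcal E(Q,Q')=\iint{\rm Ent}(1-\chi\chi')\,d\omega\,d\omega'.\tag{28}$$

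Here $\chi$ and $\chi'$ are built from $Q$ and $Q'$. Both integrals are finite, since ${\rm Ent}\,X\le{\rm Var}\,\hat X$. Differentiation under them is justified by monotone convergence, since $\ln E'\hat X^m$ is convex in $m$. *If $\mathcal B>0$ for some $Q$, then $\limsup P_N<P_{\rm liq}$.*

*Variation of $\mathcal B$.* Let $Q_t$ be the law of $\epsilon=t\xi+ct^2(\xi^2-1)$. Here $\xi$ is symmetric, takes finitely many values and has unit variance. Clearly $\mathcal B=0$ at $t=0$. Let $TQ$ be the $E_0$ law obtained from $Q$ by one step of Eq. (12).

Differentiate the first term of Eq. (28) one neighbor at a time, and use Mecke's formula. With the distinguished neighbor added, $X$ becomes $X(1-\chi\chi')$, where $\chi'=1-1/X$. Put $X_e=(1-\chi\chi')/(1-pp')$, with $p'=1-1/E'X$. The entropy then splits as

$$E'[\hat XX_e\ln\hat X]+E'[\hat XX_e\ln X_e].$$

The first part is affine in $\chi$, whose mean is fixed, so it does not contribute. In the second, $\hat X=1+p'\epsilon'$ with $1+\epsilon'=\prod_jy_j^{-1}$. By Eq. (5), the integration over $w$ gives $p'$ the intensity $\omega$ and $\epsilon'$ the independent law $TQ_t$. Therefore

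$$\frac{d\mathcal B}{dt}=\mathcal E(\dot Q_t,\,TQ_t-Q_t).\tag{29}$$

With $x,x'$ as in Eq. (22), the kernel of the bilinear form $\mathcal E$ is

$$(1+x\epsilon+x'\epsilon')\ln\frac{1+x\epsilon+x'\epsilon'}{yy'}.$$

Terms affine in either variable drop out of Eq. (29). Thus $d\mathcal B/dt=\int G_t\,d(TQ_t-Q_t)$, where $G_t(0)=G_t'(0)=0$ and

$$G_t''(\epsilon')=\iint d\omega\,d\omega'\,x^2x'^2\,\frac d{dt}\int\frac{\epsilon^2\,Q_t(d\epsilon)}{(1+x'\epsilon')^2(1+x\epsilon+x'\epsilon')}.$$

Since $x\le p$ and $x'\le p'$, the constant $J=\iint x^2x'^2\,d\omega\,d\omega'$ is finite and positive, and $G_t''(0)=2Jt+O(t^2)$. Since $x+x'\le1$, the derivatives of $G_t$ of orders two to five are bounded by $Ct\max[1,(1+\epsilon')^{-6}]$.

*Moment expansion.* We expand as is done for reconstruction problems in Ref. [26]. Let $M_j$ and $M_j'$ be the moments of $Q_t$ and $TQ_t$. For every integer $k$, Eq. (12) gives

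$$\ln\int(1+\epsilon')^k\,d(TQ_t)=\sum_{j\ge2}\binom{1-k}{j}a_jM_j.\tag{30}$$

All moments of $1+\epsilon'$, including negative ones, are thus bounded as $t\to0$. The coefficient of $t^i$ in the $k$th moment is a polynomial in $k$ of degree at most $i$. Taking finite differences in $k$ therefore gives $M_j'=O(t^j)$. Taylor's formula and Hölder's inequality now yield

$$\frac{d\mathcal B}{dt}=\sum_{j=2}^4\frac{G_t^{(j)}(0)}{j!}(M_j'-M_j)+O(t^6).\tag{31}$$

From Eq. (30) with $k=2,3,4$ we find, up to $O(t^5)$,

$$\begin{aligned}M_2'&=\kappa M_2+\tfrac12\kappa^2M_2^2-a_3M_3+a_4M_4,\\M_3'&=3\kappa^2M_2^2-a_3M_3+2a_4M_4,\\M_4'&=3\kappa^2M_2^2+a_4M_4.\end{aligned}\tag{32}$$

For $\kappa>1$ this gives $d\mathcal B/dt=J(\kappa-1)t^3+O(t^4)$, so $\mathcal B>0$ at small $t$. Together with Secs. III B and III C, this completes the proof of (a) and (b).

At $\kappa=1$ we have $a_3=(2-\alpha)/(2+\alpha)$ and $a_4=a_3(3-\alpha)/(3+\alpha)$. To leading order, $M_4=t^4E\xi^4$ and $M_3=3c(E\xi^4-1)t^4$. We may therefore choose $\xi$ and $c$ so that, to this order,

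$$M_4=\frac{3t^4}{1-a_4},\qquad M_3=\frac{3(1+a_4)\,t^4}{(1+a_3)(1-a_4)}.$$

Then $M_3'-M_3$ and $M_4'-M_4$ are $O(t^5)$, while

$$M_2'-M_2=\Big[\frac12-\frac{3(a_3-a_4)}{(1+a_3)(1-a_4)}\Big]t^4+O(t^5)=\frac{3\alpha^2-2}{20}\,t^4+O(t^5).$$

Inserting this in Eq. (31) and integrating, we obtain

$$\mathcal B=\frac{J\,(3\alpha^2-2)}{120}\,t^6+O(t^7)\qquad(n=n_A).\tag{33}$$

For $\alpha^2>2/3$, fix a small $t$ with $\mathcal B>0$. At fixed $Q$, $\mathcal B$ is continuous in $n$, so it stays positive slightly below $n_A$. Hence $n_C\le n_B<n_A$. By Sec. III D, the order parameter then jumps at $n_C$. This proves (d).

### G. Finite samples of the RY functional

Finally, we settle the alternative left open in Ref. [2] for the samples studied there. On a fixed mesh, that work minimizes

$$F=\sum_i\Big[\rho_i\ln\frac{\rho_i}{\rho_\ell}-\delta\rho_i+V_i\,\delta\rho_i\Big]-\frac12\sum_{ij}C_{ij}\,\delta\rho_i\,\delta\rho_j.\tag{34}$$

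Here $\delta\rho_i=\rho_i-\rho_\ell$ and $V_i=sr_i$. The liquid value $\rho_\ell$ and the Percus-Yevick kernel $C_{ij}$ are rational functions of the reduced density $n^*$.

**Proposition.** For almost every $\{r_i\}$, there are only finitely many points $(n^*,s)$ with $s>0$ at which a local minimum of $F$ has a singular Hessian.

*Proof.* All sets involved are definable in the real exponential field, which is o-minimal. Such sets split into finitely many smooth cells and admit piecewise $C^1$ selections [27].

Fix $n^*$, and suppose that the potentials $V$ with a singular local minimum contain a piece of hypersurface. Select such a minimum $\rho(V)$ in a $C^1$ way on a smaller piece. Minima have all $\rho_i>0$, so stationarity gives $\mathbf M\,d\rho=-dV$, where $\mathbf M_{ij}=\delta_{ij}/\rho_i-C_{ij}$.

The points $\rho(V)$ therefore form a hypersurface, and $\mathbf M$ is injective on its tangent space. So the zero eigenvalue $\lambda$ is simple, and its unit eigenvector $e$ is transverse to the hypersurface.

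The tangential derivatives of $\lambda$ vanish, since $\lambda=0$ on the hypersurface. Its derivative along $e$ is the third derivative of $F$ along $e$, which vanishes at a local minimum. Hence $\nabla\lambda=0$. This contradicts $\partial\lambda/\partial\rho_i=-e_i^2/\rho_i^2$.

The exceptional potentials thus have dimension at most $\mathcal M-2$. The exceptional triples $(n^*,s,r)$ then have dimension at most $\mathcal M$. For almost every $r$, their fiber has dimension at most zero and is finite. ∎

Away from these points, every local minimum varies analytically. For almost every realization and all but finitely many $s$, a continuous density scan like those of Ref. [2] is therefore a crossover. A line of continuous transitions can arise only in the thermodynamic limit.

## IV. SUMMARY AND DISCUSSION

For mean-field hard spheres in a Gaussian potential, we have proved that the glass transition persists at arbitrarily strong disorder and changes its character on the way. The liquid obeys the equation of state (8). For $\alpha\le2/3$ it ends in a continuous transition exactly on the curve (10). For $\alpha>\sqrt{2/3}$ it ends while still locally stable, and glassy order sets in discontinuously. In this geometry, the strong-disorder line proposed in Refs. [1,2] is thus a true thermodynamic singularity.

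As a check, when $\alpha\to0$ our formulas give $\alpha P_{\rm liq}\to n+n^2/4$ and $n_A\to2$. These agree with the zero-temperature solution of Ref. [14] and its threshold at mean degree $2e$. At positive $\alpha$ the results go beyond the range of such methods. Iteration of Eq. (4) from a uniform boundary is already unstable for $gn>1$, whereas the liquid is exact up to a density larger by the factor $(1+\alpha)/(1-\alpha)$. This factor reaches five at $\alpha=2/3$.

Several questions remain open. We have not determined the order of the transition for $2/3<\alpha\le\sqrt{2/3}$. In particular, the sign change in Eq. (33) need not mark the point where the lines meet, since a discontinuous transition could intervene first. We have not shown that $n_C<n_B$ strictly, nor computed the pressure of the glass. The weak-disorder regime $\alpha\ge1$ lies outside our scaling limit.

The random geometry also removes the crystal, and with it the crystallization line of Ref. [2]. Whether the glass transition survives fluctuations in three dimensions is not decided by any of these mean-field treatments, including ours.
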